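# Preperiodic points of random polynomials: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec and Mavraki proved that polynomials of degree $d$ over $\mathbb Q$, ordered by height, have on average no rational preperiodic points, with a power saving. We prove this in one page, for all $d\ge2$ at once, using only the triangle inequality and unique factorization. Two further sections give short elementary proofs of their theorems on canonical heights, in sharper form.

## 1. Introduction

Let $d\ge 2$ and let $X$ be a positive integer. Let $\mathscr P_d(X)$ be the set of polynomials
$$
\psi(z)=\frac{a_dz^d+a_{d-2}z^{d-2}+\dots+a_0}{a_0},
$$
where $\mathbf a=(a_d,a_{d-2},\dots,a_0)\in\mathbb Z^d$ is primitive, $a_d\neq0$, $a_0>0$, and the height $\mathscr H=\max|a_i|$ is at most $X$. There is no $z^{d-1}$ term, and $\psi(0)=1$. A point is *preperiodic* if its forward orbit is finite. Let $M_d(X)$ be the average, over $\mathscr P_d(X)$, of the number of preperiodic points in $\mathbb Q$.

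### The main theorem

Le Boudec and Mavraki [LM, Theorem 1.1] proved that
$$
M_d(X)\ll_{d,\varepsilon}X^{-\vartheta_d+\varepsilon},\qquad \vartheta_2=\frac12,\qquad \vartheta_d=\frac{2(d+1)}{5d+1}\quad(d\ge3).
$$
For $d=2$, Olechnowicz [O] replaced $X^\varepsilon$ by $\log\log X\,\log\log\log X$. The best known result is due to Lee [L], who proved the asymptotic $M_d(X)\sim\gamma_d/X$ conjectured in [LM].

**Theorem A.** *For all integers $d\ge2$ and $X\ge1$,*
$$M_d(X)\le 150\,X^{-1/2}.$$

Since $\vartheta_d\le 1/2$ for every $d$, this contains [LM, Theorem 1.1] in full. For fixed $d$ and large $X$ it is weaker than Lee's asymptotic. What is new is the proof, along with the explicit constant independent of $d$.

The proof in [LM] uses local canonical heights, a splitting of $a_0$ into cube-free and cube-full parts, a long multiple summation, de Bruijn's estimate for $\sum 1/\operatorname{rad}(n)$, and Benedetto's pointwise bound [B].

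Lee puts all preperiodic points over a common denominator and recovers two coefficients from three consecutive orbit points. That proof uses divisor estimates, a case analysis of the orbits on which a determinant vanishes, and lattice point counts. For $d=2$ it uses Salberger's theorems on a surface of degree $32$.

Our proof shares with Lee's the common denominator and the idea of recovering coefficients from an orbit. Our Lemma 1 is the classical escape bound, which appears in [L, Lemmas 2.1, 3.1, 3.2] as a consequence of earlier results. We prove it directly. The simplification is that one point and its image suffice, provided they are counted together with the leading coefficient. The whole proof is then an injection into a set whose size is bounded by a single convergent series. The only degenerate case is $z=0$, and the same count serves for $d=2$.

### The theorems on canonical heights

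For $z=x/y$ in lowest terms with $y\ge1$, put $H(z)=\max(|x|,y)$ and $h=\log H$. The canonical height [CS] is
$$\hat h(z)=\lim_{n\to\infty} d^{-n}h(\psi^n(z)).$$
It satisfies $\hat h(\psi(z))=d\,\hat h(z)$ and vanishes at preperiodic points. Let $\lambda_1$ be its least value at a non-preperiodic rational point.

Following [LM], call a point of $\mathbb Q^N$ *independent* if it lies on no hypersurface of $\overline{\mathbb Q}^N$, possibly reducible, that $(\psi,\dots,\psi)$ maps into itself. Let $\lambda_N$ be the minimum of $\max_i\hat h(z_i)$ over independent points $(z_1,\dots,z_N)$.

We say that a property holds for *almost all* $\psi$ if the proportion of $\mathscr P_d(X)$ having it tends to $1$ as $X\to\infty$.

**Theorem B.** *Let $d\ge2$. For almost all $\psi$,*
$$\lambda_1=\frac{\log\mathscr H}{d(d-1)}+O_d(\log\log \mathscr H).$$

**Theorem C.** *Let $d\ge3$ and $N\ge2$. For almost all $\psi$,*
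$$\lambda_N=\frac{\log\mathscr H}{d-1}+O_{d,N}(\log\log \mathscr H).$$

Theorem B with error $\varepsilon\log\mathscr H$ is [LM, Theorem 1.2]. For $d,N\geq 3$, [LM, Theorem 1.4] says that almost all $\psi$ satisfy
$$
d\Big(1-\frac4{d+3}\Big)-\varepsilon<\frac{\lambda_2}{\lambda_1}\le d+\varepsilon,\qquad 1\le\frac{\lambda_N}{\lambda_2}\le 1+\frac4{d-1}+\varepsilon .
$$
Here $\lambda_N\ge\lambda_2$ is immediate from the definition. Theorems B and C imply the other inequalities and close both gaps: the two ratios are $d+o(1)$ and $1+o(1)$. To my knowledge these sharper statements are new. Unlike [LM], we do not use the Medvedev–Scanlon classification of invariant varieties [MS].

We thus recover all three theorems of [LM]. We do not treat their Propositions 4.4 and 4.5, in which $N$ may grow with $\mathscr H$. Section 2 alone proves the main theorem.

## 2. Proof of Theorem A

**Lemma 1.** *Let $f(z)=(Az^d+b_{d-2}z^{d-2}+\dots+b_0)/B$, where $A,B,b_i$ are integers of absolute value at most $X$ and $AB\neq0$. If $d=2$, assume $A=B$. If $z\in\mathbb Q$ is preperiodic for $f$, then $Az^2$ is an integer and $|Az^2|\le 4X$.*

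*Proof.* Fix a real or $p$-adic absolute value, and let $u$ be a largest point of the finite orbit $\{z,f(z),\dots\}$. It suffices to bound $Au^2$. If $|u|>1$, write
$$
Au^2=\frac{Bf(u)}{u^{d-2}}-\sum_{j=0}^{d-2}\frac{b_{d-2-j}}{u^{j}} .
$$
Since $|f(u)|\le|u|$, the first term on the right has absolute value at most $|B|$ if $d\ge3$, and at most $|Au^2|/|u|$ if $d=2$.

At a prime $p$, either $|u|_p\le1$, or $|u|_p>1$ and $|Au^2|_p\le\max(1,|Au^2|_p/|u|_p)$. In both cases $|Au^2|_p\le 1$.

At the real place, either $|u|\le2$, or $|Au^2|\le\max(X,|Au^2|/2)+2X$. In both cases $|Au^2|\le4X$. ∎

**Counting triples.** Call $(A,z,w)\in\mathbb Z\times\mathbb Q^2$ *admissible* if $0<|A|\le X$ and both $Az^2$ and $Aw^2$ are integers of absolute value at most $4X$. Write $A=sq^2$ with $s$ squarefree and $q\ge1$. Since $s(qz)^2$ is an integer and $s$ is squarefree, $m=qz$ is an integer. So is $n=qw$. With $R=\sqrt{X/|s|}\ge1$, we have
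$$q\le R,\qquad |m|\le 2R,\qquad |n|\le2R.$$
So each $s$ gives at most $R(5R)^2$ triples, and the number $T$ of admissible triples satisfies
$$
T\le 25\sum_{s\ne0}\Big(\frac X{|s|}\Big)^{3/2}\le150\,X^{3/2}.
$$

**Counting preperiodic points.** We claim that there are at most $(2X+1)^{d-2}\,T$ pairs $(\psi,z)$ with $\psi\in\mathscr P_d(X)$ and $z\in\mathbb Q$ preperiodic.

If $d=2$, put $c=a_2/a_0$. The substitution $u=cz$ conjugates $\psi$ to $f(u)=u^2+c=(a_0u^2+a_2)/a_0$. The triple $(a_0,u,f(u))$ is admissible by Lemma 1. It determines $c=f(u)-u^2$, and hence $(\psi,z)$.

If $d\ge3$, the triple $(a_d,z,\psi(z))$ is admissible by Lemma 1. When $z\neq0$, this triple, $a_0$, and the $d-3$ coefficients $a_2,\dots,a_{d-2}$ determine $a_1$, because $\psi(z)$ is linear in $a_1$ with slope $z/a_0$. So there are at most $X(2X+1)^{d-3}\,T$ pairs with $z\ne0$. If $0$ is preperiodic then so is $\psi(0)=1$, so allowing $z=0$ at most doubles the count. This proves the claim.

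**Conclusion.** At least $X^2(1-\sum_pp^{-2})\ge X^2/2$ pairs $(|a_d|,a_0)\in[1,X]^2$ are coprime. Allowing both signs of $a_d$, we get
$$
\#\mathscr P_d(X)\ge X^2(2X+1)^{d-2}. \tag{1}
$$
Therefore $M_d(X)\le T/X^2\le150\,X^{-1/2}$. ∎

## 3. Proof of Theorem B

From now on $\psi$ is chosen uniformly from $\mathscr P_d(X)$, $X$ is large, and $L=\log X$. Implied constants depend only on $d$, and in Section 4 also on $N$. By (1), the probability of an event is at most $X^{-d}$ times the number of vectors $\mathbf a$ in it. We write $\tau$ for the divisor function.

Let $K$ be the powerful part of $a_0a_d$, that is, the product of the prime powers $p^e\,\|\,a_0a_d$ with $e\ge2$. Call $\psi$ *typical* if
$$a_0\ge X/L,\qquad |a_d|\ge X/L,\qquad K\le L.$$

Almost all $\psi$ are typical. Indeed, the first two conditions fail with probability $O(1/L)$. If $k\mid a_0a_d$, then $k=k_1k_2$ with $k_1\mid a_0$ and $k_2\mid a_d$, so this event has probability $O(\tau(k)/k)$. The sum of $\tau(k)/k$ over powerful $k$ is $\prod_p(1+3p^{-2}+4p^{-3}+\cdots)$, which converges. Its tail over $k>L$ therefore tends to $0$.

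For typical $\psi$ we have $\log\mathscr H=\log X+O(\log L)$. So it suffices to prove Theorems B and C with $X$ in place of $\mathscr H$.

For $z=x/y$ in lowest terms put
$$
F(x,y)=a_dx^d+a_{d-2}x^{d-2}y^2+\dots+a_0y^d,\qquad g(z)=\gcd\big(F(x,y),a_0y^d\big).
$$
Then
$$
H(\psi(z))=\frac{\max(|F(x,y)|,a_0y^d)}{g(z)},\qquad F(x,y)\equiv a_dx^d \pmod{y^2}. \tag{2}
$$
The definition of $\hat h$ gives Tate's telescoping series
$$
\hat h(z)=h(z)+\sum_{n\ge0}\frac1{d^{n+1}}\log\frac{H(\psi^{n+1}(z))}{H(\psi^n(z))^d}. \tag{3}
$$
The weights sum to $1/(d-1)$, and each ratio is at most $dX$ by (2). This gives the standard bound (compare [LM, Lemma 2.8])
$$
\hat h(z)\le h(z)+\frac{\log (dX)}{d-1}. \tag{4}
$$

For a lower bound we must control the cancellation $g$ along the whole orbit. The key fact is that a prime $p\nmid K$ which does not cancel at the first step never cancels later. Let $D(z)$ be the product of the distinct primes dividing $g(z)$.

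**Lemma 2.** *If $\psi$ is typical, then for all $z\in\mathbb Q$,*
$$\hat h(z)\ge h(z)+\frac1{d-1}\log\frac X{D(z)}-O(\log L).$$

*Proof.* Let $u=x/y$ be any rational number in lowest terms, and write $F=F(x,y)$. First,
$$
\max(|F|,a_0y^d)\ge \frac{X\,H(u)^d}{(2L)^{d+1}}. \tag{5}
$$
If $|x|\le2Ly$, the term $a_0y^d$ is already this large. Otherwise $H(u)=|x|$ and
$$|F|\ge X|x|^d\Big(\frac1L-\sum_{j\ge2}(2L)^{-j}\Big)\ge \frac{X|x|^d}{2L}.$$

Next, $\gcd(F,y)\mid a_d$ by (2), so $g(u)\mid a_0a_d^d$. The primes dividing $K$ therefore contribute at most $K^d$ to $g(u)$. Now let $p\nmid K$, so that $p^2\nmid a_0a_d$. We check two facts.

(i) *$p^2\nmid g(u)$.* If $p\nmid y$, then $p^2\nmid a_0y^d$. If $p\mid y$, then $p^2\nmid F$ by (2).

(ii) *If $p\nmid g(u)$, then $p\nmid g(\psi(u))$.* Write $\psi(u)=x'/y'$ in lowest terms, so that $y'=a_0y^d/g(u)$. If $p\nmid a_0y$, then $p\nmid a_0y'$ and we are done. Otherwise $p\mid y'$ and $p\nmid F$. Moreover $p\nmid a_d$: this follows from $p^2\nmid a_0a_d$ if $p\mid a_0$, and from (2) if $p\mid y$. Hence $F(x',y')\equiv a_dx'^d\not\equiv0\pmod p$.

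It follows that $g(\psi^n(z))\le K^dD(z)\le L^dD(z)$ for all $n\geq0$. By (2) and (5), every ratio in (3) is at least $X/\big((2L)^{2d+1}D(z)\big)$. ∎

The next lemma rests on a congruence for $a_1$ that is also used in [LM].

**Lemma 3.** *Let $d\ge3$. For almost all $\psi$, we have $D(z)\le L^6H(z)^2$ for every $z\in\mathbb Q^\times$.*

*Proof.* Write $z=x/y$ in lowest terms. Since $D(z)\le a_0y\le XH(z)$, only points with $H(z)\le X$ matter. Fix such a point $z\neq 0$. Write $D(z)=k\ell$ with $k\mid y$ and $\gcd(\ell,y)=1$. Then
$$k\mid a_d,\qquad \ell\mid a_0,\qquad \ell\mid F(x,y).$$
For given $k$ and $\ell\le X$, there are $O(X/k)$ choices of $a_d$ and $O(X/\ell)$ choices of $a_0$. The coefficient of $a_1$ in $F$ is $xy^{d-1}$. So once the other coefficients are chosen, $a_1$ lies in at most one class modulo $\ell/\gcd(\ell,x)$. The pair $(k,\ell)$ thus occurs with probability $O\big(\gcd(\ell,x)/(k\ell^2)\big)$, and
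$$
\mathbb E\,D(z)\ll\sum_{k\mid y}\sum_{\ell\le X}\frac{\gcd(\ell,x)}{\ell}\ll\tau(y)\,\tau(|x|)\,L .
$$
Since $\sum_{j\le X}\tau(j)/j\le(\sum_{j\le X}1/j)^2\ll L^2$, we obtain
$$
\mathbb E\sum_{\substack{z=x/y\ne0\\ H(z)\le X}}\frac{D(z)}{|x|y}\ll L^5 .
$$
By Markov's inequality the sum, and hence each of its terms, is at most $L^6$ with probability $1-O(1/L)$. Finally, $|x|y\le H(z)^2$. ∎

*Proof of Theorem B.* Since $\psi(0)=1$, the bound (4) gives
$$\hat h(0)=\frac{\hat h(1)}d\le\frac{\log(dX)}{d(d-1)}.$$
So it suffices to show that almost all $\psi$ satisfy
$$
\hat h(z)\ge\frac{\log X}{d(d-1)}-O(\log L)\qquad\text{for all }z\in\mathbb Q, \tag{6}
$$
since (6) also shows that $0$ is not preperiodic.

Let $d\ge3$. By Lemmas 2 and 3, almost all $\psi$ satisfy
$$
\hat h(z)\ge\frac{\log X+(d-3)h(z)}{d-1}-O(\log L)\qquad\text{for all }z\in\mathbb Q^\times. \tag{7}
$$
This gives (6) for $z\ne0$. It also gives (6) for $z=0$, because $\hat h(0)=\hat h(1)/d$.

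For $d=2$ we use the familiar parity argument (compare [WR] and [LM, Lemma 2.4]). Let $\psi$ be typical, $c=a_2/a_0$ and $f(u)=u^2+c$. The primes $p\,\|\,a_0$ have product at least $a_0/K\ge X/L^2$. For each of them $v_p(c)=-1$, while $v_p(u^2)\neq-1$ for every $u\in\mathbb Q$. So $v_p(f(u))\le-1$, and by induction $v_p(f^n(u))\le-2^{n-1}$ for $n\ge1$. Since $c\,\psi^n(z)=f^n(cz)$, we get
$$h(c)+h(\psi^n(z))\ge h(f^n(cz))\ge2^{n-1}\log(X/L^2).$$
Dividing by $2^n$ and letting $n\to\infty$ gives (6). ∎

## 4. Proof of Theorem C

An independent point has $z_1\ne z_2$, so it has a nonzero coordinate. The lower bound for $\lambda_N$ therefore follows from (7). For the upper bound, by (4), we need an independent point whose coordinates satisfy $h(z_i)=O(\log L)$.

As in [LM, Lemma 4.3], we give the coordinates distinct prime denominators. In place of [MS] we use $p$-adic recurrence. This is in the spirit of Xie [X], who constructed Zariski dense orbits for split polynomial maps without that classification.

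Call a prime $p$ *neutral* if
$$p\nmid a_0a_d,\qquad \psi(1)\equiv1\pmod p,\qquad \psi'(1)\not\equiv0\pmod p.$$

**Lemma 4.** *If $p_1,\dots,p_N$ are distinct neutral primes and $z_i=1+p_1\cdots p_N/p_i^2$, then $(z_1,\dots,z_N)$ is independent.*

*Proof.* Let $p$ be neutral. Then $\psi$ maps $U_p=1+p\mathbb Z_p$ into itself. It does so isometrically, because its difference quotients on $U_p$ are congruent to $\psi'(1)$ modulo $p$. So for each $k$ it permutes the finitely many classes of $U_p$ modulo $p^k$, and every orbit in $U_p$ is purely periodic modulo $p^k$. On the other hand, if $|u|_p>1$, then $|\psi^n(u)|_p=|u|_p^{d^n}\to\infty$.

Suppose the point is not independent. Then a nonzero polynomial over $\overline{\mathbb Q}$ vanishes on its whole orbit. The orbit is rational, so by expanding the coefficients in a $\mathbb Q$-basis we find such a polynomial over $\mathbb Z$. Take the least $j\geq0$ for which some nonzero $P\in\mathbb Z[t_1,\dots,t_j]$ satisfies
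$$P(\psi^n(z_1),\dots,\psi^n(z_j))=0\qquad\text{for all }n\ge0.$$
Clearly $j\ge1$. Let $Q(t_1,\dots,t_{j-1})\,t_j^e$ be the leading term of $P$ in $t_j$, and put $c_n=Q(\psi^n(z_1),\dots,\psi^n(z_{j-1}))$.

For $p=p_j$ we have $z_1,\dots,z_{j-1}\in U_p$ and $|z_j|_p>1$. Dividing the relation by $\psi^n(z_j)^e$ shows that $c_n\to0$ in $\mathbb Z_p$. But $(c_n)$ is purely periodic modulo every power of $p$. Hence $c_n=0$ for all $n$, which contradicts the minimality of $j$. ∎

**Lemma 5.** *Let $d\ge3$. Almost all $\psi$ have at least $N$ neutral primes $p\le L$.*

*Proof.* Neutrality depends only on $\mathbf a$ modulo $p$. It says that $a_d+a_{d-2}+\dots+a_1\equiv0$, which determines $a_1$, and that the three linear forms
$$a_0,\qquad a_d,\qquad (d-1)a_d+\sum_{i=2}^{d-2}(i-1)a_i$$
do not vanish modulo $p$. For $p>d$, the proportion $\rho_p$ of such vectors in $\mathbb F_p^d$ is therefore at least $(1-3/p)/p$. So $\mu=\sum_{p\le Y}\rho_p$ tends to infinity with $Y$.

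Fix $Y$ with $\mu\ge2N$, and let $W=\prod_{p\le Y}p$. For $\mathbf a$ uniform modulo $W$, the conditions at the primes $p\le Y$ are independent by the Chinese remainder theorem. The number of neutral primes $p\le Y$ thus has mean $\mu$ and variance at most $\mu$. By Chebyshev's inequality, it is less than $N$ for a proportion at most $4/\mu$ of the classes.

For large $X$ we have $Y\le L$, and each class contains at most $(3X/W)^d$ vectors of $[-X,X]^d$. So the probability of having fewer than $N$ neutral primes $p\le L$ is at most $4\cdot3^d/\mu$. Let $X\to\infty$, and then $Y\to\infty$. ∎

By Lemmas 4 and 5, almost all $\psi$ have an independent point with $H(z_i)\le2L^N$ for all $i$. Then (4) gives $\lambda_N\le(\log X)/(d-1)+O(\log L)$, which proves Theorem C. ∎
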